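\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[noend,linesnumbered,boxed]{algorithm2e}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Approximate $k$-flat Nearest Neighbor Search\\ via Canonical Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer $k \geq 1$ and a factor $c > 1$. We want to store $n$
points in $\R^d$ so that, for any query $k$-flat, we can quickly name a
point that is at most $c$ times as far from the flat as the nearest one.
Mulzer, Nguy\~{\^{e}}n, Seiferth, and Stein reduced this problem to the
case of point queries: if the latter take time $n^\rho$ and space
$n^{1+\sigma}$, then $k$-flat queries take time $n^{k/(k+1-\rho)+t}$ and
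space $n^{1+k\sigma/(k+1-\rho)}$, for any constant $t>0$ and up to
factors polynomial in $d$.

We give a short proof of their theorem. A standard multi-level partition
tree on a few random projections returns the points near the query flat
as a union of canonical subsets. Each of these subsets is close to a
flat, simply because it was returned, and this makes it easy to search.
The proof also improves the bounds. The same query time is possible with
space $n^{1+\sigma/(k+1-\rho)}$, and space roughly $n^{1+\sigma}$ gives
query time $n^{\max\{k/(k+1),\,\rho\}+t}$.
\end{abstract}

\section{Introduction}

In approximate nearest neighbor search, we preprocess an $n$-point set
$P \subset \R^d$ in order to find, for a query object $F$, a point
$p \in P$ with $\dist(p,F) \leq c\dist(P,F)$. When $F$ is a point, the
problem is well understood even for large $d$. Locality sensitive hashing
and its successors give sublinear query time with subquadratic space, and
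they allow us to trade one for the other~\cite{IM98,DIIM04,ALRW17}.

Here, $F$ is a $k$-flat, that is, an affine subspace of constant
dimension $k$. Such a query stands for an object that is known only up to
a few linear degrees of freedom~\cite{BHZ11}. Andoni, Indyk, Krauthgamer,
and Nguy\~{\^{e}}n (AIKN)~\cite{AIKN09} treated lines, with query time
$d^{O(1)}n^{1/2+t}$ and polynomial space. There is also recent
experimental work on line queries~\cite{XYL26}, and the reverse problem,
with flats as data and points as queries, is studied
in~\cite{Magen07,Mahabadi15,ARS17}. General $k$ was handled by Mulzer,
Nguy\~{\^{e}}n, Seiferth, and Stein (MNSS). Their reduction uses a
\emph{point structure}, by which we mean any data structure for
$c$-approximate nearest neighbor queries with points.

\begin{theorem}[Theorem~1.1 in~\cite{MNSS15}]\label{thm:mnss}
Let $k \geq 1$, $c > 1$, and $\rho,\sigma,t > 0$ be constants. Assume
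that there is a point structure with query time $O(n^\rho + d\log n)$ and
space $O(n^{1+\sigma} + d\log n)$. Then any $n$ points in $\R^d$ can be
stored in space $O(d^{O(1)}n^{1+k\sigma/(k+1-\rho)} + n\log^{O(1/t)}n)$
so that a $c$-approximate nearest neighbor of a query $k$-flat is found
in expected time $O(d^{O(1)}n^{k/(k+1-\rho)+t})$.
\end{theorem}

The original proof is the only one we know. It cuts $P$ greedily into
clusters and treats thin and thick clusters separately. For the thin
ones, it computes a singular value decomposition, separates a near case
from a far case, and discretizes the query in several stages. For the
thick ones, it develops a reporting structure that recurses on the
dimension, built on Chan's optimal partition trees~\cite{Chan12}, and a
Johnson--Lindenstrauss lemma for flats.

\medskip\noindent
\textbf{Our results.}
We prove Theorem~\ref{thm:mnss} without these ingredients. The only
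external result that we need is Matou\v{s}ek's partition theorem, which
MNSS use as well. We may assume $\rho<1$, as a linear scan suffices
otherwise. The proof yields the following trade-off.

\begin{theorem}\label{thm:main}
Let $k \geq 1$, $c>1$, $0<\rho<1$, $\sigma \geq 0$, and $0<t\leq 1$ be
constants. Assume that there is a point structure that needs query time
$d^{O(1)}s^\rho$ and space $d^{O(1)}s^{1+\sigma}$ for $s$ points. Let
$P \subset \R^d$ be an $n$-point set, and let $m \in \{1,\dots,n\}$. We
can build a data structure of size $d^{O(1)}nm^\sigma\log^{O(1/t)}n$
that, given a $k$-flat $F$, finds a point $p \in P$ with
$\dist(p,F) \leq c\dist(P,F)$ in expected time
\[
  d^{O(1)}\,n^t\left(n^{k/(k+1)} + n/m^{1-\rho}\right).
\]
\end{theorem}

To obtain Theorem~\ref{thm:mnss}, we may assume $t \leq 1/(k+1)$. Apply
Theorem~\ref{thm:main} with $t/2$ in place of $t$ and with
$m = \lceil n^{1/(k+1-\rho)-t/2}\rceil$. Then
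$n/m^{1-\rho} \leq n^{k/(k+1-\rho)+t/2}$, which gives the query time.
Since $\sigma>0$, the factor $n^{-\sigma t/2}$ absorbs the logarithms,
and the space is $d^{O(1)}n^{1+\sigma/(k+1-\rho)}$. The table compares
the exponents of $n$, ignoring $t$ and logarithmic factors.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Data structure & Query time & Space\\
\hline
MNSS~\cite{MNSS15} & $k/(k+1-\rho)$ & $1+k\sigma/(k+1-\rho)$\\
Theorem~\ref{thm:main}, $m \approx n^{1/(k+1-\rho)}$
  & $k/(k+1-\rho)$ & $1+\sigma/(k+1-\rho)$\\
Theorem~\ref{thm:main}, $m = n$
  & $\max\{k/(k+1),\rho\}$ & $1+\sigma$\\
\hline
\end{tabular}
\end{center}

We work in the real RAM model with random sampling, and the $O$-notation
may depend on the constants in the theorem. The expected time refers to
a query chosen independently of our random choices. The proof by MNSS
makes two further allowances: it runs the point structure with the
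smaller factor $(1-1/\log n)c$, and its answers may be wrong with some
probability. We need neither. Our answer is always correct if the point
structure is, and otherwise it fails no more often than a single point
query. The exponent of $d$ in our query time is $O(k)$. If the two
allowances are granted, it becomes independent of $k$ and $t$; see
Section~\ref{sec:dimension}.

\medskip\noindent
\textbf{Our techniques.}
From AIKN and MNSS we take the plan of combining a random projection with
a structure for \emph{clusters}, sets of points that lie near a common
flat. As in MNSS, a cluster is stored in a partition tree on its flat,
with point structures for the components orthogonal to the flat, and the
scale of a query is found by random sampling.

The main new observation is that one does not have to search for the
clusters. In a random projection to $\R^{k+1}$, the query flat lies in a
hyperplane, and the points near the flat lie in a slab around it. A
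constant number of independent slabs excludes all far points; this is the
usual amplification from locality sensitive hashing~\cite{IM98,DIIM04}.
A multi-level partition tree~\cite{Matousek92,BCKO08} returns the points
in all the slabs as a union of precomputed sets. Each set that it returns
is close to $F$, and hence close to a flat that we can fit to the set in
advance. Thus, the query meets only thin clusters.

The second simplification is inside a cluster with flat $K$. We guess the
vector that leads from the projection of the nearest neighbor onto $K$ to
its projection onto $F$. This vector is short and lies in the
constant-dimensional flat $F-K$, so a single grid finds it, regardless of
the relative position of $F$ and $K$.

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:main} states the guarantees of the two substructures and
derives Theorem~\ref{thm:main} from them. Section~\ref{sec:prelim}
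provides two elementary lemmas. The cluster structure follows in
Section~\ref{sec:cluster}, and the projection structure in
Section~\ref{sec:projection}.

\section{Main Data Structure and Query Algorithm}\label{sec:main}

We assume $d>k$, since the problem is trivial otherwise. Throughout, we
set
\[
  \tau = \frac{t}{8k+5}, \qquad
  \gamma = \max\Bigl\{\frac{k}{k+1}+\tau,\ \rho\Bigr\}, \qquad
  N = \sqrt{d}\,n^{2\tau}, \qquad
  c_d = \sqrt{c^2-\frac{c^2-1}{d}}.
\]
Note that $\gamma<1$ and $c-c_d \geq (c^2-1)/(2cd) = \Omega(1/d)$. The
first substructure searches a set whose points are all fairly close to
the query. Its factor $c_d$ is slightly better than $c$, and the
difference will pay for the additive error.

\begin{theorem}[Cluster structure]\label{thm:cluster}
A set $Q \subseteq P$ of $s$ points can be stored in space
$d^{O(1)}sm^\sigma\log(2s)$ so that, given a $k$-flat $F$ and
$\delta>0$, we can find a point $q \in Q$ with
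\[
  \dist(q,F) \leq c_d\dist(Q,F) + (c+k+1)\delta.
\]
The query time is
$d^{O(1)}(1+\Delta/\delta)^{2k+1}(s^\gamma + s/m^{1-\rho})$, where
$\Delta = \max_{p \in Q}\dist(p,F)$.
\end{theorem}

The second substructure supplies such sets.

\begin{theorem}[Projection structure]\label{thm:projection}
There is a randomized data structure of size $O(d + n\log^{O(1/t)}n)$
that stores a family of subsets of $P$, called \emph{clusters}, with each
point in $\log^{O(1/t)}n$ of them. Given a $k$-flat $F$ and $R>0$, it
finds in time $O(d+n^\gamma)$ pairwise disjoint clusters $Q_1,Q_2,\dots$
with $\sum_i |Q_i|^\gamma = O(n^\gamma)$. Their union $P(F,R)$ has the
following properties.
\begin{enumerate}
\item[(i)] It contains every $p \in P$ with $\dist(p,F) \leq R$.
\item[(ii)] For any fixed $F$, with probability $1-O(1/n)$, we have
  $\dist(p,F) \leq NR$ for all $R>0$ and all $p \in P(F,R)$.
\end{enumerate}
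\end{theorem}

\subsection{Construction}

We build the projection structure for $P$ and a cluster structure for
each of its clusters. The cluster sizes add up to $n\log^{O(1/t)}n$, so
the total space is $d^{O(1)}nm^\sigma\log^{O(1/t)}n$. Apart from building
the point structures, all preprocessing takes polynomial time.

\subsection{Answering a Query}

We run Algorithm~\ref{alg:query}. If it has not finished after $dn$
steps, we abandon it and scan all of $P$. The sampling step is adapted
from~\cite[Section~5.3]{MNSS15}.

\begin{algorithm}[htbp]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\Input{query $k$-flat $F$}
Draw $\lceil\sqrt n\rceil$ points from $P$, uniformly and independently.
  Let $p_0$ be one that is closest to $F$. Set $R = \dist(p_0,F)$ and
  $a = R/(2N)$. If $R=0$, return $p_0$.\;
Scan $P(F,a)$. If it has a point within distance $a$ of $F$, return its
  closest point to $F$.\;
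Find the clusters $Q_1,Q_2,\dots$ that make up $P(F,R)$. Query each of
  their cluster structures with $F$ and $\delta = (c-c_d)a/(c+k+1)$.\;
Among $p_0$ and the answers, return the point closest to $F$.\;
\caption{Finding an approximate nearest neighbor for a $k$-flat.}
\label{alg:query}
\end{algorithm}

\noindent
\textbf{Correctness.}
Suppose $R>0$, let $p^*$ be a nearest neighbor of $F$, and set
$r^* = \dist(p^*,F) \leq R$. If $r^* \leq a$, then $p^* \in P(F,a)$, and
line~2 returns an exact nearest neighbor. Otherwise, we reach line~3, and
$p^*$ lies in some $Q_i$. By Theorem~\ref{thm:cluster}, the answer for
$Q_i$ has distance at most $c_dr^* + (c-c_d)a \leq cr^*$ from $F$.

\medskip\noindent
\textbf{Query time.}
The event in Theorem~\ref{thm:projection}(ii) fails with probability
$O(1/n)$, and the time is always $O(dn)$. So failure contributes $O(d)$
to the expectation, and we may suppose that the event holds.

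The points scanned in line~2 have distance at most $Na<R$ from $F$, so
they are strictly closer than $p_0$. By symmetry, one more random point
of $P$ would be strictly closer than all the samples with probability at
most $1/(\lceil\sqrt n\rceil+1)$. Hence, the expected number of points
that are strictly closer than $p_0$ is at most $\sqrt n$, and lines~1
and~2 take expected time $O(dn^\gamma)$.

In line~3, every cluster has $\Delta \leq NR = 2N^2a$, and
$\delta = \Omega(a/d)$. Thus, $\Delta/\delta = O(d^2n^{4\tau})$. Since
$\sum_i|Q_i|^\gamma = O(n^\gamma)$ and $\sum_i|Q_i| \leq n$, the cluster
queries take total time
\[
  d^{O(1)}\bigl(d^2n^{4\tau}\bigr)^{2k+1}
  \bigl(n^\gamma + n/m^{1-\rho}\bigr).
\]
Finally, $n^\rho \leq n/m^{1-\rho}$ gives
$n^\gamma \leq n^{k/(k+1)+\tau} + n/m^{1-\rho}$. As $(8k+5)\tau = t$,
Theorem~\ref{thm:main} follows.

\section{Preliminaries}\label{sec:prelim}

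\noindent
\textbf{Partition Trees.}
We say that a hyperplane \emph{crosses} a relatively open simplex if it
contains some, but not all, of its points.

\begin{theorem}[Matou\v{s}ek, Theorem~3.1 and Lemma~3.4
in~\cite{Matousek92}]\label{thm:partition}
For every $k \geq 1$, there is a constant $C$ with the following
property. Let $S \subset \R^{k+1}$ have $s$ points, and let
$2 \leq \ell < s$ be an integer. Then $S$ can be partitioned into classes
with at least $\ell$ and fewer than $2\ell$ points, each enclosed in a
relatively open simplex, so that no hyperplane crosses more than
$C(s/\ell)^{k/(k+1)}$ of the simplices. If $s/\ell$ is bounded by a
constant, the construction takes $O(s)$ time.
\end{theorem}

A \emph{slab} is the closed region between two parallel hyperplanes. The
next lemma is the textbook analysis of partition
trees~\cite[Chapter~16]{BCKO08}, in a form that is easy to iterate.

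\begin{lemma}\label{lem:canonical}
Let $S$ be a set of size $s$, and let $\varphi\colon S \to \R^{k+1}$ be
injective. In space $O(s\log(2s))$, we can store a family of
\emph{canonical} subsets of $S$, with each element in $O(\log(2s))$ of
them, such that the following holds. Given an intersection $B$ of at most
$k+1$ slabs, we can find in time $O(s^\gamma)$ pairwise disjoint
canonical sets $S_1,S_2,\dots$ with union $\varphi^{-1}(B)$ and with
$\sum_i|S_i|^\gamma = O(s^\gamma)$.
\end{lemma}

\begin{proof}
Identify $S$ with $\varphi(S)$. Since $\gamma>k/(k+1)$, there is a
constant $r>3$ with $(2k+2)Cr^{k/(k+1)}(3/r)^\gamma \leq 1/2$. If
$s \geq 2r$, apply Theorem~\ref{thm:partition} with
$\ell = \lceil s/r\rceil$ to get at most $r$ classes of size at most
$3s/r$, and recurse on each. If $s<2r$, split $S$ into singletons. The
canonical sets are the nodes of the resulting tree, which has depth
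$O(\log(2s))$.

A query examines the children of the root. Singletons are tested
directly. If the simplex of a child is crossed by none of the at most
$2k+2$ hyperplanes that bound $B$, it lies inside $B$ or is disjoint from
$B$, and we output or discard the child accordingly. We recurse on the
other children. Let $T(s)$ be the maximum, over sets of size at most $s$,
of the query time plus $\sum_i|S_i|^\gamma$. For a suitable constant $A$,
we have $T(s) \leq As^\gamma$ for $1 \leq s<2r$, and
\[
  T(s) \leq As^\gamma + (2k+2)Cr^{k/(k+1)}\,T(3s/r)
\]
for $s \geq 2r$. By the choice of $r$, induction gives
$T(s) \leq 2As^\gamma$.
\end{proof}

\noindent
\textbf{Fitting a Flat.}
We also need a flat that fits a given set nearly as well as any query
does. The following is a variant of~\cite[Lemma~3.3]{MNSS15}, and it
rests on the classical idea of maximizing a volume (see,
e.g.,~\cite{GT01}).

\begin{lemma}\label{lem:fit}
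For any finite nonempty $Q \subset \R^d$, we can find in polynomial time
a $k$-flat $K$ such that
$\max_{q \in Q}\dist(q,K) \leq (k+2)\max_{q \in Q}\dist(q,F)$ for every
$k$-flat $F$.
\end{lemma}

\begin{proof}
If $Q$ lies in a $k$-flat, take that flat. Otherwise, let
$q_0,\dots,q_k \in Q$ span a $k$-simplex of maximum volume, and let $K$
be their affine hull. Take any $q_{k+1} \in Q \setminus K$. In the
simplex $q_0,\dots,q_{k+1}$, the facet opposite $q_{k+1}$ is a largest
one, so $\dist(q_{k+1},K)$ is the smallest altitude.

The projections $f_0,\dots,f_{k+1}$ of the vertices onto $F$ are affinely
dependent. So there are coefficients with $\sum_i\lambda_if_i = 0$ and
$\sum_i\lambda_i = 0$, scaled such that
$\lambda_h = \max_i|\lambda_i| = 1$ for some $h$. The vector
$\sum_i\lambda_iq_i$ is the difference between $q_h$ and an affine
combination of the other vertices. It equals $\sum_i\lambda_i(q_i-f_i)$,
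so the altitude at $q_h$ is at most $(k+2)\max_{q \in Q}\dist(q,F)$.
\end{proof}

\section{Cluster Structure}\label{sec:cluster}

We now prove Theorem~\ref{thm:cluster}. Fix an orthonormal basis
$e_1,\dots,e_d$ of $\R^d$ in which no two points of $P$ agree in any
coordinate; a random basis does this with probability $1$. We keep one
copy of the structure for each $e_j$. The $j$th copy treats the $j$th
coordinate without approximation, and this is what lowers the factor from
$c$ to $c_d$.

\subsection{Preprocessing}

Let $K$ be the flat for $Q$ from Lemma~\ref{lem:fit}, and store
$\alpha = \max_{q \in Q}\dist(q,K)$. For each $j = 1,\dots,d$, we do the
following, suppressing $j$ in most of the notation. Choose a $(k+1)$-flat
$K_j$ that contains $K+\R e_j$. Write each $q \in Q$ as
\[
  q = y_q + z_q,
\]
where $y_q$ is the orthogonal projection of $q$ onto $K_j$. Then
$\|z_q\| \leq \alpha$ and $z_q \perp e_j$. In particular, $y_q$ and $q$
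have the same $j$th coordinate, so $q \mapsto y_q$ is injective.

Apply Lemma~\ref{lem:canonical} to this map, identifying $K_j$ with
$\R^{k+1}$. Cut each canonical set $S$ arbitrarily into
$\lceil|S|/m\rceil$ \emph{pieces} of at most $m$ points. For each piece,
build a point structure on its vectors $z_q$, keeping one representative
if some of them coincide. A point lies in $O(d\log(2s))$ pieces in total,
so the space is $d^{O(1)}sm^\sigma\log(2s)$.

\subsection{Processing a Query}

Write $F = b+V$, with $V$ a linear subspace. Take any $q_0 \in Q$ and set
$w = \alpha+\dist(q_0,F)$. By Lemma~\ref{lem:fit}, we have
$w \leq (k+3)\Delta$. We carry out the following search for each $j$.

Let $W$ be the linear subspace parallel to $K_j$. The set
\[
  X = F-K_j = \{f-y \mid f \in F,\ y \in K_j\}
\]
is a translate of $V+W$, so it is a flat of dimension at most $2k+1$. Lay
a cubic grid with cells of diameter $\delta$ on $X$, and let $\Gamma$ be
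the set of grid points of norm at most $w+\delta$. Then
$|\Gamma| = O((1+\Delta/\delta)^{2k+1})$.

Let $\nu_1,\dots,\nu_h$ be an orthonormal basis for the orthogonal
complement of $V$ in $V+W$; here $h \leq k+1$. For $x \in X$ and
$y \in K_j$, we have $y+x-b \in V+W$, and hence
$\dist(y+x,F)^2 = \sum_l\langle y+x-b,\nu_l\rangle^2$. Therefore, the
intersection of slabs
\[
  B_x = \{y \in K_j \mid |\langle y+x-b,\nu_l\rangle| \leq \delta
  \text{ for } l = 1,\dots,h\}
\]
satisfies, for all $y \in K_j$,
\begin{equation}\label{eq:box}
  \dist(y+x,F) \leq \delta
  \quad\Longrightarrow\quad y \in B_x
  \quad\Longrightarrow\quad \dist(y+x,F) \leq (k+1)\delta.
\end{equation}
For each $x \in \Gamma$, we use Lemma~\ref{lem:canonical} to write
$\{q \in Q \mid y_q \in B_x\}$ as a union of canonical sets. We query the
point structure of each of their pieces with
$x' = x-\langle x,e_j\rangle e_j$. Each answer $z_q$ gives a candidate
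$q$. In the end, we return the candidate closest to $F$, over all $j$ and
$x$.

\medskip\noindent
\textbf{Query time.}
Up to a factor $d^{O(1)}$, the point queries for a canonical set $S$ cost
\[
  \lceil|S|/m\rceil\cdot\min\{|S|,m\}^\rho
  \leq |S|^\rho + |S|/m^{1-\rho}
  \leq |S|^\gamma + |S|/m^{1-\rho}.
\]
By Lemma~\ref{lem:canonical}, this sums to
$O(s^\gamma + s/m^{1-\rho})$ for each pair $(j,x)$. There are
$O(d(1+\Delta/\delta)^{2k+1})$ pairs, which gives the claimed time.

\medskip\noindent
\textbf{Correctness.}
Let $q^* \in Q$ be closest to $F$, let $f^*$ be its projection onto $F$,
and set $v = q^*-f^*$. Choose $j$ with
$\langle v,e_j\rangle^2 \geq \|v\|^2/d$. The vector that we want to guess
is $x^* = f^*-y_{q^*} \in X$. It satisfies $z_{q^*}-x^* = v$, so
$\|x^*\| \leq \alpha+\|v\| \leq w$, and there is an $x \in \Gamma$ with
$\|x-x^*\| \leq \delta$. The point $y_{q^*}+x$ is within $\delta$ of
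$f^*$, so $y_{q^*} \in B_x$ by~\eqref{eq:box}. Thus, the piece containing
$q^*$ in the decomposition for $B_x$ is queried with $x'$. Let $q$ be the
resulting candidate. Since $y_q \in B_x$ as well, \eqref{eq:box} gives
\begin{equation}\label{eq:triangle}
  \dist(q,F) \leq \|q-(y_q+x)\| + \dist(y_q+x,F)
  \leq \|z_q-x\| + (k+1)\delta.
\end{equation}
Let $\Lambda$ be the linear map that fixes $e_j$ and stretches
$e_j^\perp$ by the factor $c$. The vectors $z_q$, $z_{q^*}$, and $x'$ are
all orthogonal to $e_j$, so the guarantee of the point structure yields
\[
  \|z_q-x\|^2 = \|z_q-x'\|^2 + \langle x,e_j\rangle^2
  \leq c^2\|z_{q^*}-x'\|^2 + \langle x,e_j\rangle^2
  = \|\Lambda(z_{q^*}-x)\|^2.
\]
As $z_{q^*}-x = v+(x^*-x)$, we get
$\|z_q-x\| \leq \|\Lambda v\| + c\delta$. By the choice of $j$,
\[
  \|\Lambda v\|^2 = c^2\|v\|^2-(c^2-1)\langle v,e_j\rangle^2
  \leq c_d^2\dist(Q,F)^2.
\]
Together with~\eqref{eq:triangle}, this proves
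Theorem~\ref{thm:cluster}.

The argument relies on just one point query, and neither its piece nor
its query point depends on the random choices of the point structures.
This justifies our claim about point structures that may err.

\section{Projection Structure}\label{sec:projection}

It remains to prove Theorem~\ref{thm:projection}.

\subsection{Preprocessing}

Set $L = \lceil 2/\tau\rceil = O(1/t)$. Let
$G_1,\dots,G_L \in \R^{(k+1)\times d}$ be matrices with independent
standard normal entries. With probability $1$, each $G_i$ has full rank
and is injective on $P$.

The only set of level $0$ is $P$. For $i = 1,\dots,L$, we apply
Lemma~\ref{lem:canonical} with $\varphi = G_i$ to each set of level
$i-1$, and the resulting canonical sets form level $i$. The clusters are
the sets of level $L$. A point lies in $O(\log^i n)$ sets of level $i$,
which gives the bounds on the space and on the number of clusters per
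point.

\subsection{Processing a Query}

Let $F = b+V$ and $R>0$ be given. Since $\dim G_iV \leq k$, there is a
unit vector $u_i \in \R^{k+1}$ orthogonal to $G_iV$. We choose it by a
fixed rule that looks only at the restriction of $G_i$ to $V$. Set
$g_i = G_i^Tu_i$, and note that $g_i \perp V$. We define $P(F,R)$ as the
set of all $p \in P$ with
\begin{equation}\label{eq:slab}
  |\langle g_i,p-b\rangle| \leq \|g_i\|R
  \qquad\text{for } i = 1,\dots,L.
\end{equation}
Since $\langle g_i,p-b\rangle = \langle u_i,G_ip-G_ib\rangle$, the $i$th
condition says that $G_ip$ lies in a slab in $\R^{k+1}$.

We start with the set $P$. In round $i$, we query each current set with
the $i$th slab and replace it by the canonical sets that are found. By
Lemma~\ref{lem:canonical}, a round takes time proportional to the sum of
$|S|^\gamma$ over the current sets $S$, and it increases this sum by at
most a constant factor. There are constantly many rounds. Hence, we
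obtain $P(F,R)$ in time $O(d+n^\gamma)$, as a disjoint union of clusters
with $\sum_i|Q_i|^\gamma = O(n^\gamma)$.

\medskip\noindent
\textbf{Correctness.}
Since $g_i \perp V$, we have
$|\langle g_i,p-b\rangle| \leq \|g_i\|\dist(p,F)$. This proves~(i).

For~(ii), fix $F$ and a point $p \in P \setminus F$. The restrictions of
$G_i$ to $V$ and to $V^\perp$ are independent, and $u_i$ depends only on
the first. Thus, $g_1,\dots,g_L$ are independent standard Gaussian
vectors in $V^\perp$. In particular, $\langle g_i,p-b\rangle/\dist(p,F)$
is standard normal, and $\mathbf{E}\|g_i\|^2 \leq d$. The normal density
is less than $1/2$, so with Markov's inequality we get
\begin{equation}\label{eq:prob}
  \Pr\bigl[|\langle g_i,p-b\rangle| \leq n^{-\tau}\dist(p,F)\bigr]
  \leq n^{-\tau}
  \qquad\text{and}\qquad
  \Pr\bigl[\|g_i\| > \sqrt d\,n^\tau\bigr] \leq n^{-2\tau}.
\end{equation}
If neither event occurs for some $i$, then
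$|\langle g_i,p-b\rangle| > \|g_i\|\dist(p,F)/N$, and $p$
violates~\eqref{eq:slab} for every $R$ with $\dist(p,F)>NR$. The
probability that there is no such $i$ is at most
$(2n^{-\tau})^L \leq 2^L/n^2$. A union bound over $P$ gives~(ii). This
completes the proof of Theorem~\ref{thm:projection}, and with it the
proofs of Theorems~\ref{thm:main} and~\ref{thm:mnss}.

\subsection{The Dependence on the Dimension}\label{sec:dimension}

The exponent of $d$ in our query time depends on $k$ only because
$\Delta/\delta$ depends on $d$. Suppose that, like MNSS, we accept a small
error probability and have a point structure with factor
$c' = (1-1/\log n)c$, where $n$ is large enough that $c'>1$. Then we
replace $\|g_i\|$ by $n^\tau$ in~\eqref{eq:slab}, and we run
Algorithm~\ref{alg:query} with $N = n^{2\tau}$ and
$\delta = (c-c')a/(c+k+1)$.

Property~(ii) now follows from the first bound in~\eqref{eq:prob} alone.
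Property~(i) was used only for the nearest neighbor $p^*$. For this
point, it holds for all $R$ unless
$|\langle g_i,p^*-b\rangle| > n^\tau r^*$ for some $i$, which has
probability at most $2L\exp(-n^{2\tau}/2)$. In line~3,
Theorem~\ref{thm:cluster} with $c'$ in place of $c$ gives distance at
most $c'r^*+(c-c')a \leq cr^*$. Finally,
$\Delta/\delta = O(n^{4\tau}\log n)$, and the additional logarithms are
absorbed by halving $t$. So Theorem~\ref{thm:main} holds in this setting
with high probability, and with an exponent of $d$ that depends only on
the point structure.

\section{Conclusion}

Approximate $k$-flat queries reduce to point queries through one
multi-level partition tree: the first $L$ levels remove the far points,
and the last level prepares the point queries. This also gives some
progress on the question of MNSS whether their query time can be
improved. For $\rho \leq k/(k+1)$ and $m=n$, the exponent is now that of
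hyperplane queries in a partition tree in $\R^{k+1}$, up to $t$. It would
be interesting to know whether the factor $n^t$ can be replaced by a
polylogarithmic one, and how far the query time can drop if much more
space is available.

\end{document}
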